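\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\En}{\mathcal E}
\newcommand{\om}{\omega}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Disc}{Disc}

\title{Concentration of genus for endomorphisms of $\PP^2$:\\ the rate $nd^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\PP^2$ of degree $d\ge2$, and let $U$ be a neighbourhood of the support of its equilibrium measure. De Th\'elin proved that, for very general $f$, the genus of $f^{-n}(L)\setminus U$ is at most $e^{o(n)}d^n$, uniformly in the line $L$. We replace $e^{o(n)}$ by $Cn(\log n)^3$, on a dense Zariski open set of maps. For every $f$ and almost every $L$ we obtain the bound $O(nd^n)$, and we show that this order is attained in every degree. We also prove that, for Zariski generic $f$, the preimages of every point equidistribute at speed $O(n\log n\cdot d^{-n})$.
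\end{abstract}

\section{Introduction}

Let $f$ be a holomorphic endomorphism of $\PP^2$ of degree $d\ge2$, with Green current $T$, equilibrium measure $\mu=T\wedge T$ and critical divisor $\Gamma$. Fix an open neighbourhood $U$ of $\operatorname{supp}\mu$. For a curve $X$, let $\gen(X\setminus U)$ be the largest genus, summed over components, of a compact surface with boundary contained in $X_{\rm reg}\setminus U$.

\subsection*{Previous results}

The total genus of a smooth curve $f^{-n}(L)$, where $L$ is a line, is about $d^{2n}/2$. De Th\'elin \cite{dT} proved that, for $f$ outside a countable union of proper subvarieties of the parameter space,
\begin{equation}\label{dT}
\limsup_{n\to\infty}\frac1n\log\max_L\gen(f^{-n}(L)\setminus U)\le\log d .
\end{equation}
He proved the same bound for $\max_y\#(f^{-n}(y)\setminus U)$. For postcritically finite $f$ and generic $L$ he bounded the genus by $O(d^n)$, which implies that $T$ is laminar off $\operatorname{supp}\mu$. Dujardin \cite{Du} found maps of every degree $d\ge3$ for which this laminarity fails, so $O(d^n)$ is false in general. Daurat \cite{Da} remarked that De Th\'elin's method gives $O(nd^n)$ in a trapping region of an attracting set of small topological degree. To my knowledge, \eqref{dT} has remained the best bound for generic maps.

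For preimages of points, Dinh and Sibony \cite{DS} obtained, for each $\lambda<d$, the equidistribution speed $O(\lambda^{-n})$, uniformly in the point, on a dense Zariski open set of maps depending on $\lambda$. In dimension one, the speed $O(nd^{-n})$ was recently proved by Hao and Ji \cite{HJ} and by Okuyama \cite{Ok}.

\subsection*{New results}

Let $\kappa_m$ be the largest local topological degree of $f^m$. Consider the following conditions.
\begin{itemize}
\item[(H1)] The divisor $f^*\Gamma$ is reduced and smooth. (Then so is $\Gamma$.)
\item[(H2)] $\kappa_m<d^{m/2}$ for some $m\ge1$.
\item[(H3)] For every line $L$, all irreducible components of $f^{-5}(L)$ have geometric genus at least $2$. Moreover, no curve $f^i(\Gamma)$, $i\ge1$, is a line.
\end{itemize}

\begin{thm}\label{A}
For every $d\ge2$, conditions {\rm(H1)--(H3)} hold on a dense Zariski open set of endomorphisms of degree $d$. If $f$ satisfies them, there is $C=C(f,U)$ such that, for every line $L$ and every $n\ge2$,
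\[
\gen(f^{-n}(L)\setminus U)\le C\,n(\log n)^3\,d^n .
\]
\end{thm}

\begin{thm}\label{B}
If $f$ satisfies {\rm(H1)} and {\rm(H2)}, there is $C=C(f)$ such that, for every $y\in\PP^2$, every $\varphi\in C^2(\PP^2)$ and every $n\ge2$,
\[
\big|\langle d^{-2n}f^{n*}\delta_y-\mu,\varphi\rangle\big|\le C\,\frac{n\log n}{d^n}\,\|\varphi\|_{C^2}.
\]
In particular, $\max_y\#(f^{-n}(y)\setminus U)=O(n\log n\cdot d^n)$.
\end{thm}

\begin{thm}\label{C}
Let $f$ be any endomorphism of degree $d\ge2$. There is $C=C(f,U)$ such that, for all $n\ge1$ and $s\ge0$, the set of lines with $\gen(f^{-n}(L)\setminus U)>C(n+s)d^n$ has Fubini--Study measure at most $Ce^{-s}$. Consequently,
\[
\gen(f^{-n}(L)\setminus U)=O(nd^n)\qquad\text{for almost every }L.
\]
This order is optimal: for every $d\ge2$ there are $f$ and $U$ such that, for almost every $L$, this genus is at least $\frac{d-1}{2d}\,nd^n-O(d^n)$.
\end{thm}

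A bound that is uniform in $L$ requires some hypothesis on $f$. For $f_0=[z_0^d:z_1^d:z_2^d]$ and $L=\{z_2=3^{-d^n}(z_0+z_1)\}$, the whole smooth curve $f_0^{-n}(L)$ stays at a fixed distance from the torus $\operatorname{supp}\mu$. The maps that attain $nd^n$ in Theorem \ref{C} are not generic. I do not know whether the factor $n$ is needed for generic $f$, or whether the logarithms in Theorems \ref{A} and \ref{B} can be removed.

\subsection*{Method}

The loss $e^{o(n)}$ in \eqref{dT} comes from orbits that return often near $\Gamma$. We show that such orbits are rare. Since $f^{-1}(\Gamma)$ has genus at least $2$, the rational curves $f^j(L_0)$, with $L_0$ a line, satisfy a linear isoperimetric inequality near it. This gives a Hardy inequality, and then a conditional bound on the probability of a close return (\S3). From this we build a weight that dominates the local {\L}ojasiewicz exponent of $f^n$ and is bounded in $L^2$ independently of $n$ (\S4).

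The isoperimetric inequality is in the tradition of Ahlfors and of Duval \cite{Duv}. We prove it by Gromov--Thurston straightening and use it as in Cheeger's inequality. The use of {\L}ojasiewicz inequalities and of regularization by automorphisms follows \cite{DS}. Lemma \ref{conc} is in the spirit of the potential-theoretic defect relation of Eremenko and Sodin. The idea of using skew products over a Siegel disc, in the last part of Theorem \ref{C}, is Dujardin's \cite{Du}.

\section{Reduction to two integrals}

Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $f$ and $U$. Put $dd^c=\frac i\pi\partial\bar\partial$ and $\om=dd^c\log\|z\|$. We write $dL$ for the unitarily invariant probability measure on lines, so that $\int[L]\,dL=\om$ (Crofton's formula). We use the chordal distance $\dist(x,y)=\|x\wedge y\|/(\|x\|\|y\|)\le1$ and put
\[
\lambda_Y=-\log\dist(\cdot,Y)\ge0 .
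\]

Let $F$ be a lift of $f$ to $\CC^3$, let $G=\lim d^{-n}\log\|F^n\|$, and let $g=G-\log\|z\|$. It is classical that $g$ is $\alpha$-H\"older for some $\alpha\in(0,1]$, that $T=\om+dd^cg$, and that $G\circ F=d\cdot G$; see \cite{DSs}. We scale $F$ so that $g\ge0$. Put $\sigma=T\wedge\om$ and $q=\deg\Gamma=3(d-1)$. Define
\[
h=q\log\|z\|-\log|\det DF|+\text{const},\qquad \min h=0,\qquad h_j=h\circ f^j .
\]
Then $dd^ch=q\om-[\Gamma]$. For a line $L=\{\ell=0\}$ with $\|\ell\|=1$, put
\[
P_n=\ell\circ F^n,\quad X_n=\{P_n=0\},\quad \eta_n=(\lambda_L+g)\circ f^n=d^nG-\log|P_n| .
\]
Thus $\eta_n\ge0$ and $dd^c\eta_n=d^nT-[X_n]$. By Bertini's theorem, $X_n$ is a reduced smooth curve for generic $L$.

Finally, let $u_n=\log\|DP_n\|-(d^n-1)G$, a function on $\PP^2$. The matrix $B=e^{-(d-1)G}DF$ is bounded, $|\det B|\asymp e^{-h}$, and $e^{u_n(z)}=\|\ell\, B(F^{n-1}z)\cdots B(z)\|$. Hence
\begin{equation}\label{un}
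-Cn-\sum_{j<n}h_j\le u_n\le Cn .
\end{equation}

Fix smooth functions $\psi_0,\psi:\PP^2\to[0,1]$ that vanish near $\operatorname{supp}\mu$, with $\psi_0=1$ off $U$ and $\psi=1$ on $\operatorname{supp}\psi_0$.

\begin{lem}\label{red}
For any $f$, if $X_n$ is reduced and smooth, then
\[
\gen(X_n\setminus U)\lesssim d^n+d^n\int_{X_n}\psi\,T+\int_{X_n}|u_n|\,\om .
\]
\end{lem}

\begin{proof}
For almost every $s\in(0,1)$, the set $M_s=X_n\cap\{\psi_0\ge s\}$ is a compact surface with smooth boundary containing $X_n\setminus U$. The genus of a connected surface with nonempty boundary is at most the absolute value of its Euler characteristic. Apply Gauss--Bonnet to each component, for the induced metric:
\[
\gen(M_s)\le1+\frac1{2\pi}\Big(\int_{M_s}|K|+\int_{\partial M_s}|k_g|\Big).
\]
The term $1$ covers the case $M_s=X_n$. Let $\mathrm{II}$ be the second fundamental form of $X_n$. Then $|K|\lesssim1+|\mathrm{II}|^2$. The Hessian of $\psi_0|_{X_n}$ is $O(1+|\mathrm{II}|)$, so $|k_g|\lesssim(1+|\mathrm{II}|)/|\nabla(\psi_0|_{X_n})|$. Integrating in $s$ with the coarea formula gives
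\[
\gen(X_n\setminus U)\lesssim1+\int_{X_n}\psi\,(1+|\mathrm{II}|^2)\,\om .
\]
The form $|\mathrm{II}|^2\om$ is a universal multiple of the pull-back of the Fubini--Study form by the Gauss map $x\mapsto[DP_n(x)]$. On $X_n$ this pull-back is $dd^c\log\|DP_n\|=(d^n-1)T+dd^cu_n$. Integration by parts finishes the proof.
\end{proof}

\section{Close returns to the critical curve}

For a function $\chi$ on $\PP^2$, write $|d\chi|^2$ for the measure $d\chi\wedge d^c\chi\wedge\om$, and put $\En(\chi)=\int|d\chi|^2$. In this section $\chi$ is any real Lipschitz function. We first record a form of the logarithmic Caccioppoli inequality.

\begin{lem}
Let $R$ and $R'$ be positive closed $(1,1)$-currents with $R'=R-dd^cw$, where $w\ge0$. Let $t>0$. If $w$ is continuous, then
\begin{equation}\label{comp}
\int\frac{\chi^2}{t+w}\,R'\wedge\om\le\frac1t\int\chi^2R\wedge\om+2\En(\chi).
\end{equation}
If $w=\sum_{j\in J}h_j$ and $R=q\sum_{j\in J}f^{j*}\om$, with $J$ finite, then
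\begin{equation}\label{cacc}
\int\frac{\chi^2|dw|^2}{(t+w)^2}\le\frac2t\int\chi^2R\wedge\om+4\En(\chi).
\end{equation}
\end{lem}

\begin{proof}
For smooth $w$, Stokes' formula and the Cauchy--Schwarz inequality give
\[
\int\frac{\chi^2}{t+w}(R'-R)\wedge\om=\int d\Big(\frac{\chi^2}{t+w}\Big)\wedge d^cw\wedge\om\le2\En(\chi)-\frac12\int\frac{\chi^2|dw|^2}{(t+w)^2}.
\]
Both inequalities follow in that case. For \eqref{comp} in general, smooth $w$, $R$ and $R'$ by convolution on the unitary group and pass to the limit. For \eqref{cacc}, replace $w$ by $\zeta(w)$, where $\zeta$ is smooth, concave and nondecreasing, equal to the identity on $[0,M]$ and constant near $+\infty$. Then $\zeta(w)$ is smooth and $dd^c\zeta(w)\le R$. Let $M\to\infty$.
\end{proof}

We have $f^{j*}\om=d^jT-dd^c(g\circ f^j)$. Apply \eqref{comp} with $t=1$, first to $w=g\circ f^j$ and then to $w=\max g-g\circ f^j$. Uniformly in $j$ and $\chi$, this gives
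\begin{equation}\label{equiv}
\int\chi^2f^{j*}\om\wedge\om+\En(\chi)\ \asymp\ d^j\int\chi^2\sigma+\En(\chi).
\end{equation}

\begin{lem}[Hardy inequality]\label{hardy}
Let $Z\subset\PP^2$ be a smooth curve of genus at least $2$. There are a neighbourhood $W$ of $Z$ and a constant $C_Z$ such that
\[
\int_{\PP^1}v^2\,\phi^*\om\le C_Z\int_{\PP^1}dv\wedge d^cv
\]
for every holomorphic map $\phi:\PP^1\to\PP^2$ and every smooth real function $v$ supported in $\phi^{-1}(W)$.
\end{lem}

\begin{proof}
In this proof constants depend only on $Z$. Give $Z$ its hyperbolic metric, with area form $\Omega$. Let $E\subset\PP^1$ be a compact domain with smooth boundary, and let $p:E\to Z$ be a smooth map. We claim that
\begin{equation}\label{iso}
\Big|\int_Ep^*\Omega\Big|\lesssim\operatorname{length}(p|_{\partial E}).
\end{equation}
We may assume that $E$ is connected. On the upper half-plane, which covers $Z$, we have $\Omega=d(dx/y)$. The form $dx/y$ has norm $1$, and its integral along any geodesic segment is at most $\pi$ in absolute value. So, for a map of a disc to $Z$, the integral of $\Omega$ is bounded by the length of the boundary.

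Cap off with a disc each boundary circle of $E$ whose image is null-homotopic. This changes the integral by at most the total length of these images. Let $k$ be the number of remaining circles. The image of each is at least as long as the systole of $Z$, so $k\lesssim\operatorname{length}(p|_{\partial E})$. If $k=0$ we have a map of a sphere, and the integral is zero.

If $k\ge1$, cut the surface along $k-1$ arcs to get a disc, lift the map to the half-plane, and apply Stokes' formula. Each arc appears twice in the boundary, with opposite orientations, and its two lifts differ by a deck transformation. Replace both lifts by the geodesics with the same endpoints. The two errors are opposite signed areas, and they cancel. So the integral is at most $\operatorname{length}(p|_{\partial E})+2\pi(k-1)$ in absolute value. This proves \eqref{iso}.

Let $\varpi:W'\to Z$ be a tubular neighbourhood, and let $W\Subset W'$ be a smaller one. On $W'$, the form $\om$ is the sum of a multiple of $\varpi^*\Omega$ and an exact form. By \eqref{iso} and Stokes' formula, $\int_E\phi^*\om\lesssim\operatorname{length}(\phi|_{\partial E})$ whenever $\phi(E)\subset W$. Apply this to $E=\{v^2\ge s\}$ for regular values $s>0$, and integrate in $s$. Define $|\phi'|$ by $\phi^*\om=|\phi'|^2\om$. The coarea formula gives
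\[
\int v^2\phi^*\om\lesssim\int|v|\,|\nabla v|\,|\phi'|\,\om\lesssim\Big(\int v^2\phi^*\om\Big)^{1/2}\Big(\int dv\wedge d^cv\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{weak}
Assume {\rm(H1)}. For all $j\ge1$ and $s>0$,
\[
\int_{\{h_j>s\}}\chi^2\sigma\lesssim\frac1s\int\chi^2\sigma+d^{-j}\En(\chi).
\]
\end{lem}

\begin{proof}
By approximation we may assume that $\chi$ is smooth. The smooth curve $Z=f^{-1}(\Gamma)$ has degree $qd\ge6$, so Lemma \ref{hardy} applies to it. Choose $s_0\ge1$ with $\{h_1\ge s_0\}\subset W$. The statement is trivial for $s\le2s_0$. It therefore suffices to bound the integral over $\{h_j>2s\}$ for $s\ge s_0$.

Let $v=\chi\,\zeta(h_j/s)$, where $\zeta$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty]$. Apply Lemma \ref{hardy} to $\phi=f^{j-1}|_{L_0}$ for each line $L_0$, and average over $L_0$. We get $\int v^2f^{(j-1)*}\om\wedge\om\lesssim\En(v)$. By \eqref{equiv}, $\int v^2\sigma\lesssim d^{-j}\En(v)$. Finally, \eqref{cacc} and \eqref{equiv} give
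\[
\En(v)\lesssim\En(\chi)+\int\frac{\chi^2|dh_j|^2}{(s+h_j)^2}\lesssim\En(\chi)+\frac{d^j}s\int\chi^2\sigma.\qedhere
\]
\end{proof}

\section{The main estimate}

In this section we assume (H1) and (H2). The letter $Y$ denotes a nonempty finite subset of $\PP^2$, and no constant depends on it.

\begin{lem}
For each $m\ge1$ there is a constant $C_m$ such that
\begin{equation}\label{L1}
\lambda_Y\circ f^m\le\kappa_m\,\lambda_{f^{-m}Y}+C_m .
\end{equation}
Moreover,
\begin{align}
\lambda_Y\circ f&\le\lambda_{f^{-1}Y}+2h+C,\label{L2}\\
\lambda_Y\circ f^i&\lesssim d^{i/2}(1+\lambda_{f^{-i}Y})\qquad(i\ge0).\label{L3}
\end{align}
\end{lem}

\begin{proof}
It suffices to treat $Y=\{y\}$. The first inequality is a standard {\L}ojasiewicz inequality, whose proof we recall. Locally, in coordinates, $f^m$ is a proper map $V\to V'$ of degree $k\le\kappa_m$. For a linear form $\xi$ of norm $1$, the function $\prod_{z\in f^{-m}(y)\cap V}\xi(x-z)$ is bounded and holomorphic in $(x,y)$, and it vanishes when $y=f^m(x)$. So it is locally $O(|y-f^m(x)|)$, uniformly in $\xi$. Given $x$ and $y$, choose $\xi$ with $|\xi(x-z)|\ge c_k|x-z|$ for all $k$ points $z$. By compactness, this gives \eqref{L1}. Iterating \eqref{L1} with the $m$ of (H2) gives \eqref{L3}.

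For \eqref{L2}, note that $\|Df(x)^{-1}\|\lesssim e^{h(x)}$ and that the second derivatives of $f$ are bounded. By the inverse function theorem, there is $c>0$ such that every $y$ with $\dist(f(x),y)\le ce^{-2h(x)}$ has a preimage within distance $Ce^{h(x)}\dist(f(x),y)$ of $x$. For the other points $y$ we have $\lambda_y(f(x))\le2h(x)+C$.
\end{proof}

Put $t_n=(n+2)\log(n+2)$.

\begin{prop}\label{weight}
Let $n\ge0$ and $t=t_n$. There is a function $\Pi:\PP^2\to[1,d^n]$ such that:
\begin{itemize}
\item[\rm(a)] $\lambda_Y\circ f^n\lesssim\Pi\cdot(t+\lambda_{f^{-n}Y})$ for every $Y$;
\item[\rm(b)] $\log\Pi$ is Lipschitz with constant at most $e^{Ct}$;
\item[\rm(c)] $\int\Pi^2\sigma\lesssim1$ and $\En(\Pi)\lesssim d^n/t$.
\end{itemize}
\end{prop}

\begin{proof}
For bounded $n$ we can take $\Pi=1$, so assume that $n$ is large. The sequence $(\kappa_m)$ is submultiplicative. By (H2) we can fix $l$ such that $\kappa:=\kappa_l$ satisfies $10\kappa^2\le d^l/4$. Let $N=\lfloor(n-1)/l\rfloor$ and $j_k=1+kl$. Define
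\[
H_k=\sum_{j_k\le j<j_{k+1}}h_j,\qquad m_k=\min\Big(\kappa,\,1+\frac{H_k}t\Big),\qquad\chi_k=\prod_{0\le i<k}m_i,\qquad\Pi=\chi_N .
\]
Clearly $1\le\Pi\le\kappa^N\le d^n$.

(a) Fix $x$ and put $\rho_j=2t+\lambda_{f^{-(n-j)}Y}(f^jx)$. By \eqref{L1}, $\rho_{j_{k+1}}\le\kappa\rho_{j_k}+C$. By \eqref{L2}, $\rho_{j_{k+1}}\le\rho_{j_k}+2H_k(x)+C$. Since $\rho_{j_k}\ge2t$, we obtain
\[
\rho_{j_{k+1}}\le(1+C/t)\,m_k(x)\,\rho_{j_k}.
\]
The first step, and the fewer than $l$ steps after $j_N$, cost a constant factor by \eqref{L1}. Since $N\le t$, we get $\rho_n\lesssim\Pi(x)\rho_0$.

(b) Each $e^{-H_k}$ with $k<N$ is $C^n$-Lipschitz. Hence $\min(H_k,(\kappa-1)t)$ is $C^ne^{\kappa t}$-Lipschitz, which gives (b).

(c) Put $a_k=\int\chi_k^2\sigma$ and $b_k=d^{-j_k}\En(\chi_k)$. Then $a_0=1$ and $b_0=0$. We have $|dm_k|^2\le\kappa^2|dH_k|^2/(t+H_k)^2$. By \eqref{cacc} and \eqref{equiv},
\[
\En(\chi_{k+1})\le2\kappa^2\En(\chi_k)+2\kappa^2\int\frac{\chi_k^2|dH_k|^2}{(t+H_k)^2}\le10\kappa^2\En(\chi_k)+\frac Ct\,d^{j_k}(a_k+b_k).
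\]
By the choice of $l$, and since $t$ is large,
\begin{equation}\label{bk}
b_{k+1}\le\tfrac12b_k+Ca_k/t .
\end{equation}
Next, $m_k^2-1\le\frac{2\kappa}t\sum_{j_k\le j<j_{k+1}}\min(h_j,\kappa t)$. Integrate Lemma \ref{weak} over $1\le s\le\kappa t$, and use the trivial bound $a_k$ for $s\le1$. This gives a constant $C'$ with
\[
a_{k+1}\le\Big(1+C'\frac{\log t}t\Big)a_k+C'b_k .
\]
Combining this with \eqref{bk}, we find
\[
a_{k+1}+2C'b_{k+1}\le\Big(1+C\frac{\log t}t\Big)(a_k+2C'b_k).
\]
Since $N\log t\lesssim t$, it follows that $a_k\lesssim1$ for all $k\le N$. Then \eqref{bk} gives $b_N\lesssim1/t$.
\end{proof}

\begin{prop}\label{main}
For every $n\ge0$, every $Y$ and every positive closed $(1,1)$-current $S$ of mass $1$,
\begin{equation}\label{M1}
\int(\lambda_Y\circ f^n)\,f^{n*}S\wedge\om\lesssim d^n(t_n+\log\#Y).
\end{equation}
Moreover,
\begin{equation}\label{M2}
\int h_n\,\sigma\lesssim\log(n+2).
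\end{equation}
\end{prop}

\begin{proof}
Let $t$ and $\Pi$ be as in Proposition \ref{weight}, and put $r=e^{-Kt}$ for a large constant $K$. By (b), $\Pi$ varies by a factor at most $e$ between points at distance at most $r$.

For a function or current $\varphi$, let $\varphi^\sharp$ be the Haar average of $\gamma^*\varphi$ over those $\gamma\in PU(3)$ that move every point by less than $r$. This operation is self-adjoint and fixes $\om$. For an integrable function $\varphi$, the function $\varphi^\sharp$ is continuous, and $\varphi^\sharp(x)$ is the mean of $\varphi$ for a probability measure on $B(x,r)$ with density $O(r^{-4})$.

\emph{Step 1: a pointwise bound.} Let $u$ be $\om$-psh with $\max u=0$. We claim that
\begin{equation}\label{pt}
\big((u\circ f^n)^2\big)^\sharp\lesssim(t\Pi)^2 .
\end{equation}
Apply (a) to singletons. It shows that $f^n(B(x,r))$ contains the ball of centre $f^n(x)$ and radius $e^{-Ct\Pi(x)}$. On any ball of radius $\rho\le1$ we have $\sup u\ge\log\rho-C$, because psh functions in the Lelong class grow at most like $\log\|z\|$. Hence
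\[
\sup_{B(x,r)}u\circ f^n\ge-Ct\Pi(x).
\]
Also $dd^c(u\circ f^n)\ge-C^n\om$. For $K$ large, $u\circ f^n$ therefore differs by $O(1)$ on $B(x,3r)$ from a nonpositive psh function. By the compactness theorem for psh functions and scaling, the quadratic mean of such a function on $B(x,r)$ is at most a constant times the absolute value of its supremum there. This proves \eqref{pt}.

\emph{Step 2: proof of \eqref{M1}.} Write $S=\om+dd^cu$ with $\max u=0$, and let $w=-(u\circ f^n)^\sharp\ge0$. Then $(f^{n*}S)^\sharp=(f^{n*}\om)^\sharp-dd^cw$, and $t+w\lesssim t\Pi$ by \eqref{pt}. So \eqref{comp}, with $\chi=\Pi$, gives
\[
\int\Pi\,(f^{n*}S)^\sharp\wedge\om\lesssim\int\Pi^2\,(f^{n*}\om)^\sharp\wedge\om+t\,\En(\Pi).
\]
Removing the signs $\sharp$ changes each integral by a bounded factor. By \eqref{equiv} and (c), the probability measure $m=d^{-n}f^{n*}S\wedge\om$ thus satisfies
\[
\int\Pi\,dm\lesssim1 .
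\]
By Lelong's monotonicity theorem, a ball of radius $\rho$ has $m$-measure $O(\rho^2)$. Hence $m\{\lambda_{f^{-n}Y}>s\}\lesssim d^{2n}\#Y\,e^{-2s}$. Put $s_1=\frac12\log(d^{3n}\#Y)$. Since $\Pi\le d^n$, we get $\int\Pi\,(\lambda_{f^{-n}Y}-s_1)^+dm\lesssim1$. Now (a) gives $\int\lambda_Y\circ f^n\,dm\lesssim t+s_1$, which is \eqref{M1}.

\emph{Step 3: proof of \eqref{M2}.} As $T$ has bounded potentials, $h$ is $\sigma$-integrable, so we may assume $n\ge1$. Lemma \ref{weak} with $\chi=1$ gives $\int\min(h_n,t^2)\,\sigma\lesssim\log t$. It remains to treat $\varphi=h_n-\min(h_n,t^2)$.

We have $0\le\varphi\le h_n^2/t^2$. By \eqref{pt} with $u=-h/q$, and by (c), $\int\varphi^\sharp\sigma\lesssim\int\Pi^2\sigma\lesssim1$. Moreover, $dd^c\varphi$ is the difference of two positive closed currents of mass $qd^n$. So, for $K$ large,
\[
\Big|\int(\varphi-\varphi^\sharp)\,\sigma\Big|=\Big|\int(g-g^\sharp)\,dd^c\varphi\wedge\om\Big|\lesssim r^\alpha d^n\le1.\qedhere
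\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The current $\om_y=\om-dd^c\lambda_y=dd^c\log\|z\wedge y\|$ is positive, closed and of mass $1$. By King's formula, $(f^{n*}\om_y)^2=f^{n*}\delta_y$. Comparing both $\om_y^2$ and $T^2$ with $\om^2$, we obtain
\[
f^{n*}\delta_y-d^{2n}\mu=-dd^c\Big[(\lambda_y\circ f^n)\,f^{n*}(\om+\om_y)+(g\circ f^n)\,f^{n*}(\om+T)\Big].
\]
By \eqref{M1}, the current in brackets has mass $O(t_nd^n)$. Pair the identity with $\varphi$. For the last assertion, take $\varphi=\psi$.
\end{proof}

\section{The genus bound in Theorem \ref{A}}

In this section we assume (H1)--(H3). All estimates are uniform in $L$.

\begin{lem}\label{minb}
We have $\min_\Gamma\eta_i\le C$ for $i\ge1$, and $\min_L\eta_i\le C$ for $i\ge5$.
\end{lem}

\begin{proof}
Otherwise there are lines $L_k\to L$, integers $i_k$ in the stated range, and curves $\Sigma_k$, such that the sets $f^{i_k}(\Sigma_k)$ lie in shrinking neighbourhoods of $L$. Here either $\Sigma_k=\Gamma$ for all $k$, or $\Sigma_k=L_k$ for all $k$.

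If $i_k=i$ along a subsequence, then $f^i(\Gamma)=L$, or $f^{i-5}(L)$ is a rational curve in $f^{-5}(L)$. Both contradict (H3). If $i_k\to\infty$, the maps $f^{i_k-5}|_{\Sigma_k}$ have unbounded area, hence unbounded derivative. Brody's reparametrization lemma then gives a nonconstant holomorphic map $\CC\to f^{-5}(L)$. This also contradicts (H3).
\end{proof}

For $i\ge1$, the set $Y_i=X_i\cap\Gamma$ is finite, with at most $qd^i$ points. On the Riemann surface $\Gamma$, put
\[
w_i=d^{-i}\eta_i\ge0,\qquad\nu=T|_\Gamma,\qquad\theta_i=d^{-i}[X_i]|_\Gamma .
\]
The measures $\nu$ and $\theta_i$ have mass $q$, and $dd^cw_i=\nu-\theta_i$. Fix a large $n$, and let
\[
\beta_i=\max_{x\in\Gamma}\theta_i\big(B(x,n^{-1/\alpha})\big).
\]
The next lemma says that the measures $\theta_i$ are seldom concentrated.

\begin{lem}\label{conc}
We have $\sum_{i=1}^n\beta_i\lesssim(\log n)^2$.
\end{lem}

\begin{proof}
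Let $C_0$ be a large constant. The indices $i<C_0\log n$ contribute $O(\log n)$. The others are covered by $O(\log n)$ windows $[I,5I/4]\cap[1,n]$ with $I\ge C_0\log n$. We show that each window contributes $O(\log n)$.

Fix finitely many bi-Lipschitz holomorphic charts $\DD(0,10)\to\Gamma$ whose unit discs cover $\Gamma$. For a suitable $r=Cn^{-1/\alpha}$, each index $i$ has a chart and a point $y_i\in\DD(0,1)$ with $\theta_i(\DD(y_i,r))\ge\beta_i$. From now on we consider only the indices in one window that use one given chart. Let $\Omega_i=\{w_i>1/n\}$, an open set.

\emph{Step 1: a disc $\Delta$ of radius $r/2$ lies in at most five of the sets $\Omega_i$.} Otherwise $\Delta\subset\Omega_i\cap\Omega_{i+a}$ with $5\le a\le i/4$. By Lemma \ref{minb}, $P_a|_L$ is not identically zero. Let $Y\subset L$ be its zero set. Factoring $P_a|_L$, we see that on $L$
\[
\eta_a=c+d^ag+\sum_{y\in Y}\lambda_y ,
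\]
where $c$ is a constant and the sum has $d^a$ terms, counted with multiplicity. Lemma \ref{minb} gives $c\le C$. Hence $\eta_a\lesssim d^a(1+\lambda_Y)$ on $L$.

Let $x\in\Delta$. Both $f^i(x)$ and $f^{i+a}(x)$ are within $Ce^{-d^i/n}$ of $L$. Let $x'$ be the point of $L$ nearest to $f^i(x)$. Since $f^a$ is $C^a$-Lipschitz, $\eta_a(x')\ge d^i/n-Ca$. So $1+\lambda_Y(x')\gtrsim d^{i-a}/n$, and the triangle inequality gives
\[
1+\lambda_Y(f^ix)\gtrsim d^{3i/4}/n .
\]
On the other hand, $f^{-i}Y$ has at most $d^{3i}$ points, so some $x\in\Delta$ satisfies $\lambda_{f^{-i}Y}(x)\lesssim i+\log n$. By \eqref{L3}, we get $d^{i/4}\lesssim n(i+\log n)$. This is false for $i\ge C_0\log n$ when $C_0$ is large.

Comparing areas, we deduce the following.
\begin{itemize}
\item[$(*)$] If $s\ge4r$ and $z\in\CC$, then $\Omega_i\cap\DD(z,2s)$ contains a disc of radius $s/4$ for only $O(1)$ indices $i$.
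\end{itemize}
Indeed, the concentric discs of radius $s/8$ overlap at most five times.

\emph{Step 2: Jensen's formula.} Let $\rho_i\ge0$ be the distance from $y_i$ to the complement of $\Omega_i$ in the chart. By $(*)$, only $O(1)$ indices have $\rho_i\ge1$, and we discard them. For each remaining index, choose $x_i\notin\Omega_i$ with $|x_i-y_i|=\rho_i$, and put $R_i=4\max(\rho_i,r)$. The mean of $w_i$ on $\partial\DD(x_i,R_i)$ is nonnegative, so
\[
0\le w_i(x_i)+\int_0^{R_i}(\nu-\theta_i)(\DD(x_i,s))\,\frac{ds}s .
\]
Here $w_i(x_i)\le1/n$, and $\theta_i(\DD(x_i,s))\ge\beta_i$ for $s\ge R_i/2$. Since $\nu$ has $\alpha$-H\"older potentials, $\int_0^{4r}\nu(\DD(x_i,s))\,ds/s\lesssim r^\alpha\lesssim1/n$. Therefore
\[
\beta_i\lesssim\frac1n+\int_{4r}^4\mathbf 1_{\{s\le4\rho_i\}}\,\nu(\DD(x_i,s))\,\frac{ds}s .
\]
If $s\le4\rho_i$, the disc $\DD(y_i,\rho_i)\subset\Omega_i$ contains a disc of radius $s/4$ with $x_i$ on its boundary. This smaller disc lies in $\DD(z,2s)$ for every $z\in\DD(x_i,s)$. By $(*)$, for each fixed $s\ge4r$, the discs $\DD(x_i,s)$ with $s\le4\rho_i$ have bounded overlap. Summing over $i$, we obtain $\sum\beta_i\lesssim1+\log(1/r)\lesssim\log n$.
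\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{A}]
We may assume that $n$ is large. A compact surface in the regular part of the reduced curve $X_n$ persists when $L$ is slightly perturbed. (The divisor $X_n$ is always reduced, since a multiple component would force $f^i(\Gamma)=L$ for some $i\ge1$.) After shrinking $U$, it therefore suffices to treat lines for which $X_n$ is smooth. We bound the two integrals in Lemma \ref{red}.

By Theorem \ref{B}, and since $\langle\mu,\psi\rangle=0$,
\[
\int_{X_n}\psi\,T=d^{-n}\int_{y\in L}\langle f^{n*}\delta_y,\psi\rangle\,T\lesssim n\log n .
\]

For the second integral, fix $0\le j<n$ and put $i=n-j$. The function $\tilde h_j=(h+qg)\circ f^j\ge h_j$ satisfies $dd^c\tilde h_j=qd^jT-f^{j*}[\Gamma]$. By (H3), the curves $X_n$ and $f^{-j}(\Gamma)$ have no common component. On a generic line $L_0$, the functions $\tilde h_j$ and $\eta_n$ thus have disjoint poles, and Green's formula gives $\int_{L_0}\tilde h_j\,dd^c\eta_n=\int_{L_0}\eta_n\,dd^c\tilde h_j$. Discard the term $-qd^j\int_{L_0}\eta_nT\le0$ and average over $L_0$:
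\begin{equation}\label{sym}
\int_{X_n}h_j\,\om\le d^n\int\tilde h_j\,\sigma+d^i\int(w_i\circ f^j)\,f^{j*}[\Gamma]\wedge\om .
\end{equation}
By \eqref{M2}, the first term is $O(d^n\log n)$.

On $\Gamma$ we have $dd^c(w_i-g)=\om-\theta_i$, and $\min w_i\le C$ by Lemma \ref{minb}. The Green function of the compact Riemann surface $\Gamma$ is $\lambda_y(x)+O(1)$. Hence, for $x\in\Gamma$,
\[
w_i(x)\le C+\int\lambda_y(x)\,d\theta_i(y)\le C\log n+\beta_i\,\lambda_{Y_i}(x).
\]
Apply \eqref{M1} at time $j$, with $S=[\Gamma]/q$ and $Y=Y_i$. The last term of \eqref{sym} is then $O(d^n(\log n+\beta_i\,n\log n))$. Summing over $j$, and using \eqref{un} and Lemma \ref{conc}, we get
\[
\int_{X_n}|u_n|\,\om\lesssim d^n\,n\log n\,\Big(1+\sum_{i=1}^n\beta_i\Big)\lesssim n(\log n)^3d^n.\qedhere
\]
\end{proof}

\section{The hypotheses are Zariski generic}

We now prove the first assertion of Theorem \ref{A}. The parameter space is irreducible, so we may treat the conditions separately.

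\paragraph{Condition (H1).} This is the nonvanishing of a discriminant, so one example suffices. For fixed $z\ne0$, the linear map $F\mapsto DF(z)$ is onto the $3\times3$ matrices. The hypersurface $\{\det=0\}$ is smooth outside the matrices of rank at most $1$, which have codimension $4$. By parametric transversality, $\Gamma$ is reduced and smooth for almost every $F$. Fix such a map $f$. For $A\in PGL_3(\CC)$, the map $A\circ f$ has the same critical curve $\Gamma$, and it is transverse to $\Gamma$ for almost every $A$. It then satisfies (H1).

\paragraph{Condition (H2).} Dinh and Sibony proved the following: for each $1<\lambda<d$, on a dense Zariski open set of maps, $\kappa_m<(d/\lambda)^m$ for some $m$. See \cite[Lemma 5.4.5]{DSa} and \cite[\S1]{DS}. Take $\lambda=\sqrt d$.

\paragraph{First half of (H3).} A limit of irreducible plane curves of geometric genus at most $1$ has only components of genus at most $1$. Hence the plane curves of degree $d^5$ that have such a component form a Zariski closed set. Since the space of lines is projective, the first half of (H3) is a Zariski open condition. Again one example suffices.

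Take $f=A\circ f_0\circ\tau$, where $f_0=[z_0^d:z_1^d:z_2^d]$. We first choose $A\in PGL_3(\CC)$ generic, and then $\tau$ diagonal and generic. Let $e_0,e_1,e_2$ be the coordinate points, and let $\Lambda$ be the triangle with vertices $Ae_j$. The map $f$ is a Galois cover branched along $\Lambda$, and its group $\mathfrak G\cong(\mathbb Z/d)^2$ acts by diagonal matrices. It is obtained by extracting $d$-th roots of the ratios of the equations of the sides of $\Lambda$. We use two consequences.
\begin{itemize}
\item Let $R\not\subset\Lambda$ be an irreducible curve. After normalization, each component of $f^{-1}(R)$ is a Galois cover of $R$. It is branched exactly at the points where the order of contact with some side of $\Lambda$ is not divisible by $d$.
\item The preimage of a line is a diagonal curve $\sum c_iz_i^d=0$. It is smooth unless the line contains some $Ae_j$. In that case it is a union of lines through $e_j$.
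\end{itemize}

Let $R_5$ be a component of $f^{-5}(L)$, and put $R_k=f^{5-k}(R_5)$. The genus of $R_k$ is nondecreasing in $k$. Suppose that $R_0,\dots,R_3$ are all lines. Then $R_1$ and $R_2$ are among the nine lines joining some $e_i$ to some $Ae_j$. None of these is a coordinate line, so the image of each under $f$ moves with $\tau$. For generic $\tau$, this excludes $f(R_2)=R_1$. Hence some $E=R_k$ with $k\le3$ is a smooth diagonal curve of degree $d$. It suffices to show that $R_{k+2}$ has genus at least $2$.

If $d\ge4$, then $E$ already has genus at least $3$. If $d=3$, then $E$ has genus $1$, and each of its flex tangents contains a coordinate point. So the sides of $\Lambda$ are not flex tangents, the cover $R_{k+1}\to E$ is branched, and $R_{k+1}$ has genus at least $2$. Now let $d=2$ and $R=R_{k+1}$. Two cases remain.

\emph{Suppose that $R$ has genus $1$.} It is the only component of degree at least $3$ of the quartic $f^{-1}(E)$, so it is $\mathfrak G$-invariant. Assume that $R_{k+2}\to R$ is unbranched. Then each side of $\Lambda$ cuts out twice a divisor on the normalization of $R$, and $\deg R=4$. By symmetry, the same holds for the twelve distinct lines in the $\mathfrak G$-orbits of the sides. The bundle $\mathcal O(1)$ has four square roots $M$ on this normalization, each with $h^0(M)=2$. So three of the twelve linear forms are squares of sections of the same $M$. These three squares are linearly independent and span $\operatorname{Sym}^2H^0(M)$. This forces $R$ to be a conic, which is absurd. So the cover is branched, and $R_{k+2}$ has genus at least $2$.

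\emph{Suppose that $R$ has genus $0$.} By Riemann--Hurwitz, $R\to E$ has at most three branch values. So the conic $E$ satisfies at least two of the following six conditions: it contains a vertex $p$ of $\Lambda$, that is, $\sum p_i^2c_i=0$; or it is tangent to a side $\sum\xi_iz_i=0$, that is, $\sum\xi_i^2/c_i=0$. For generic $A$, these conditions define six distinct irreducible curves in the space of smooth diagonal conics, and the three tangency conditions are incompatible. Thus $E$ belongs to a finite set that depends only on $A$. Also, $R$ is not a line, since a line would map birationally onto $E$ and force all three tangencies. So $\tau(R)$ belongs to a finite set of curves of degree at least $2$, independent of $\tau$. For generic $\tau$, the curve $R$ therefore meets $\Lambda$ transversally in at least six distinct points. By Riemann--Hurwitz, $R_{k+2}$ has genus at least $2$.

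\paragraph{Second half of (H3).} Assume (H1) and the first half of (H3). Suppose that $f^i(\Gamma)=L$ with $i\ge5$. Then $f^{i-5}$ maps $\Gamma$ onto a curve of degree at most $d^5$ and genus at least $2$, with mapping degree at least $qd^{i-10}$. By Riemann--Hurwitz, $i$ is bounded in terms of $d$. So only finitely many values of $i$ matter.

For fixed $i$, the maps for which $f^i(\Gamma)$ lies in a line form a constructible set. This set misses a Euclidean neighbourhood of $f_0$, because for $f$ near $f_0$ the curve $f^i(\Gamma)$ passes near $e_0$, $e_1$ and $e_2$. It therefore lies in a proper subvariety. This completes the proof of Theorem \ref{A}.\qed

\section{Proof of Theorem \ref{C}}

\subsection*{The upper bound}

Here $f$ is arbitrary. Put $D=d^n$. We use the classical exponential estimate (see \cite{DSs}): there is $c>0$ such that
\begin{equation}\label{exp}
\int\exp\Big(c\,\Big|\varphi-\int\varphi\,dL\Big|\Big)\,dL\le C
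\end{equation}
for every $\om$-psh function $\varphi$ on the dual plane. We again bound the two integrals in Lemma \ref{red}.

Since $\psi\mu=0$, we have
\[
\int_{X_n}\psi\,T=-\int\eta_n\,dd^c\psi\wedge T\lesssim\int\eta_n\,\sigma .
\]
The function $L\mapsto-\int\eta_n\sigma$ is $\om$-psh. Its mean is $O(1)$, because $\int\lambda_L(x)\,dL$ is a finite constant independent of $x$. By \eqref{exp}, $\int_{X_n}\psi\,T\lesssim1+s$ outside a set of lines of measure $Ce^{-s}$.

For the second integral, fix a line $L_0=\PP(V)$ and identify $V$ isometrically with $\CC^2$. Write $Q=P_n|_V=\prod_{a=1}^D(z\wedge x_a)$ with $x_a\in V$. Define
\[
\Psi(L,L_0)=\sum_{a=1}^D\big(\log\|DQ(x_a)\|-(D-1)G(x_a)\big),
\]
where $DQ$ denotes the differential of $Q$. Each term is at most $u_n(x_a)$. By Crofton's formula, $\int_{X_n}u_n\,\om\ge\int\Psi(L,L_0)\,dL_0$.

\emph{The mean of $\Psi$.} Let $\phi=f^n|_{L_0}$, and let $\vartheta_a$ be the angle between $L$ and the tangent line of $\phi$ at $x_a$. Since $\log\|F^n\|=d^nG+O(1)$, the $a$-th term of $\Psi$ equals $\log|\phi'(x_a)|+\log\sin\vartheta_a+O(1)$. Now average over $L$. By Crofton's formula, the points $x_a$ have intensity $\phi^*\om$, of total mass $D$. Given the point, $\sin^2\vartheta_a$ has law $2y\,dy$ on $[0,1]$. Since $y^2\log y$ is bounded below,
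\[
\int\Psi(L,L_0)\,dL=\int_{L_0}|\phi'|^2\log|\phi'|\,\om+O(D)\ge-CD .
\]

\emph{The fluctuations of $\Psi$.} We have $\|DQ(x_a)\|=\|x_a\|\prod_{b\ne a}|x_a\wedge x_b|$. Hence
\[
\Psi=\log|\Disc Q|-(D-2)\sum_aG(x_a)+O(D).
\]
The function $x\mapsto G(x)-\int_{z\in L_0}(\log|z\wedge x|-G(z))\,T$ is harmonic on $L_0$, hence constant. Summing over the points $x_a$, we find
\[
\Psi=\log|\Disc Q|+(D-2)\int_{L_0}\eta_n\,T+c(L_0,n)+O(D),
\]
where $c(L_0,n)$ does not depend on $L$. The discriminant is a nonzero homogeneous polynomial of degree $2D-2$ in $\ell$. So both $(2D-2)^{-1}\log|\Disc Q|$ and $-\int_{L_0}\eta_nT$ are $\om$-psh functions of $L$.

By \eqref{exp}, the Cauchy--Schwarz inequality and the bound on the mean, there is $c'>0$ such that $\int e^{-c'\Psi/D}dL\le C$, uniformly in $L_0$ and $n$. Jensen's inequality in the variable $L_0$ gives
\[
\int\exp\Big(-\frac{c'}D\int_{X_n}u_n\,\om\Big)dL\le C .
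\]
By \eqref{un}, $|u_n|\le Cn-u_n$. So $\int_{X_n}|u_n|\,\om\lesssim(n+s)d^n$ outside a set of lines of measure $Ce^{-s}$. Lemma \ref{red} now gives the first assertion of Theorem \ref{C}. The second follows from the Borel--Cantelli lemma with $s=n$.

\subsection*{Optimality}

Let $p(z)=e^{2\pi i\theta}z+z^d$, where $\theta$ is the golden mean. Let $\Delta\ni0$ be a relatively compact invariant subdisc of its Siegel disc. For $|a|$ large, consider
\[
f(z,w)=(p(z),\,w^d+az),\qquad f^n(z,w)=(p^n(z),Q_n(z,w)).
\]
This map extends holomorphically to $\PP^2$. The support of $\mu$ is a compact subset of $J_p\times\CC$, where $J_p$ is the Julia set of $p$ \cite{Jo}. So we can choose $U$ disjoint from $\overline\Delta\times\CC$.

We have $Q_1(z,0)=az$ and $Q_{i+1}=Q_i^d+a\,p^i(z)$. For $|a|$ large, induction shows that on $\partial\Delta$, for all $i\ge1$,
\[
|Q_i(z,0)|^d\ge2|a\,p^i(z)|\qquad\text{and}\qquad|Q_{i+1}(z,0)|\ge2|Q_i(z,0)| .
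\]
By Rouch\'e's theorem, $Q_i(\cdot,0)$ has $d^{i-1}$ zeros in $\Delta$. Let $L=\{w=bz+c\}$, and let $N_i$ be the number of zeros of $Q_i(z,0)-b\,p^i(z)-c$ in $\Delta$. By Rouch\'e's theorem again, $N_i=d^{i-1}$ for all large $i$.

For almost every $L$, all the curves $X_n$ are smooth, and none of these polynomials vanishes on $\partial\Delta$. The projection of $M_n=X_n\cap(\overline\Delta\times\CC)$ to $\overline\Delta$ has degree $d^n$. Its ramification divisor is cut out by
\[
\partial_wQ_n=d^n\prod_{j=0}^{n-1}Q_j^{\,d-1},\qquad Q_0=w .
\]
The map $f^j:\Delta\times\CC\to\Delta\times\CC$ is proper of degree $d^j$, so $Q_j$ has $d^jN_{n-j}$ zeros on $M_n$, none of them on the boundary. The total ramification is therefore
\[
\mathrm{Ram}_n=(d-1)\sum_{j=0}^{n-1}d^jN_{n-j}=(d-1)\,n\,d^{n-1}+O(d^n),
\]
where the implied constant may depend on $L$. The surface $M_n$ has Euler characteristic $d^n-\mathrm{Ram}_n$ and at most $d^n$ boundary circles. Hence
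\[
\gen(X_n\setminus U)\ge\gen(M_n)\ge\tfrac12\mathrm{Ram}_n-d^n=\frac{d-1}{2d}\,nd^n-O(d^n).
\]
This completes the proof of Theorem \ref{C}.\qed

\end{document}
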